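\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.14in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\ve}{{\varepsilon}}

\title[Gamma functions and Frobenius constants]{A short proof of the Bloch--Vlasenko theorem on gamma functions and Frobenius constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The \emph{Frobenius constants} of a linear differential operator $L$ originate in the work of Golyshev and Zagier \cite{GZ} on the gamma conjecture. One deforms the solutions of $L$ at a regular singularity $t=0$ into a series $\Phi(s,t)$, continues it to a singularity $t=c$ whose local monodromy $\sigma_c$ is a reflection, and records the variation $(\sigma_c-1)\Phi$. Bloch and Vlasenko \cite[Theorem 30]{BV} proved that the generating series of the resulting numbers is, up to an elementary factor, a \emph{gamma function} of the adjoint operator $L^\vee$, that is, a Mellin transform of its solutions along a twisted cycle. Kerr \cite[Theorem 8.2]{K} gave a streamlined and more explicit account for certain polarized variations of Hodge structure with maximally unipotent monodromy at $0$. Roy and Vlasenko \cite{RV} applied the theorem to families of elliptic curves.

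In this note we give a short proof of the theorem in its full generality (Theorem~\ref{main}). It rests on one formula. Any twisted cycle near a path from $0$ to $c$ can be written as $\xi=\sigma_0\otimes u+\sigma_c\otimes v$, and Proposition~\ref{key} says that
\[
I(s)\,\Gamma_\xi(s)=\{\sigma_c v,\,(\sigma_c-1)\Phi\},
\]
where $I$ is the indicial polynomial at $0$ and $\{*,*\}$ is Lagrange's bracket. This holds with no hypothesis at $c$, and it follows from the equation $\partial\xi=0$ without our having to solve that equation.

The idea of using the bracket with $\Phi$ as a primitive of the Mellin integrand is due to Bloch and Vlasenko \cite[\S4]{BV}. The two-term form of a cycle also occurs in their paper, and in \cite{RV}. What is new here is to evaluate all cycles at once, before using the reflection, and to draw the rest of the theory from the result. In \cite{BV} the Frobenius constants are first shown to exist by an induction over the operators $(D-\rho)^jL$ (Lemma 19). The cycles are classified by a recursion and a comparison in the bar complex (Lemma 14). A generator is then evaluated, and a normalizing constant is shown to be non-zero. Here existence is the case $u=0$ of the formula above, and the classification is replaced by the remainder theorem for polynomials, which produces the generator already normalized. We also dispense with the dual connection and its bases (Lemmas 34--36 of \cite{BV}), since the duality we need has a classical proof of a few lines. No result of \cite{BV} or \cite{K} is used.

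Section~\ref{sec:gamma} recalls the bracket and defines gamma functions. Section~\ref{sec:frob} defines Frobenius constants and states the theorem. The proof occupies Section~\ref{sec:proof}. Section~\ref{sec:compl}, which is not needed for the proof, contains some consequences and an example.

\section{Duality and gamma functions}\label{sec:gamma}

Put $D=t\frac{d}{dt}$, and consider an operator of order $r\ge1$ together with its adjoint:
\[
L=\sum_{\nu=0}^r q_\nu(t)\,D^{r-\nu},\qquad L^\vee=\sum_{\nu=0}^r(-D)^{r-\nu}\,q_\nu(t),\qquad q_\nu\in\C(t).
\]
Let $U\subset\G_m$ be a Zariski open set on which the $q_\nu$ are regular and $q_0$ is invertible. For $p\in U$ we write $Sol_p(L)$ and $Sol_p(L^\vee)$ for the $r$-dimensional spaces of germs of solutions at $p$. If $\sigma$ is a loop at $p$, then $\sigma f$ denotes the continuation of a germ $f$ along $\sigma$. Lagrange's \emph{bracket} of two analytic functions is
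\[
\{\psi,f\}=\sum_{\substack{h,\nu,j\ge0\\ h+\nu+j=r-1}}(-D)^h(q_\nu\psi)\cdot D^jf .
\]
It commutes with analytic continuation, because the $q_\nu$ are single-valued. The next lemma is classical; see \cite[\S5.3]{I}.

\begin{lem}\label{lagrange}
One has $D\{\psi,f\}=\psi\,Lf-f\,L^\vee\psi$. The bracket restricts to a perfect, monodromy-invariant pairing $Sol_p(L^\vee)\times Sol_p(L)\to\C$.
\end{lem}

\begin{proof}
Fix $\nu$ and put $a=q_\nu\psi$. The sum of
\[
D\bigl((-D)^ha\cdot D^jf\bigr)=(-D)^ha\cdot D^{j+1}f-(-D)^{h+1}a\cdot D^jf
\]
over $h+j=r-1-\nu$ telescopes to $a\,D^{r-\nu}f-f\,(-D)^{r-\nu}a$. Summing over $\nu$ gives the identity. So the bracket of two solutions is constant, and hence invariant under continuation. If $\psi\ne0$, take $t_0$ near $p$ with $\psi(t_0)\neq0$, and take the solution $\phi$ of $L$ for which $(\phi,D\phi,\dots,D^{r-1}\phi)$ equals $(0,\dots,0,1)$ at $t_0$. Then $\{\psi,\phi\}=q_0(t_0)\psi(t_0)\ne0$. As the two spaces have equal dimension, the pairing is perfect.
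\end{proof}

We fix a field $K\subseteq\C$ and a monodromy-invariant $K$-structure $Sol(L)_K$ on the solutions of $L$, with stalk $E\subset Sol_p(L)$. The dual $K$-structure $Sol(L^\vee)_K$ has stalk
\[
E^\vee=\{\psi\in Sol_p(L^\vee)\;:\;\{\psi,E\}\subset K\}.
\]

Let $\gamma$ be a path in $U$ from $0$ to a singular point $c\ne0,\infty$. As in \cite[Assumption 9]{BV}, we take a neighbourhood $V=V_0\cup V_c\subset U$ of $\gamma$, where $V_0$ and $V_c$ are punctured disks about $0$ and $c$ with contractible intersection. The path runs in $V_0$ up to a base point $p\in V_0\cap V_c$, and then in $V_c$. Let $\sigma_0\subset V_0$ and $\sigma_c\subset V_c$ be the positively oriented loops at $p$ around the two punctures. Choose a branch of $t^s$ along $\gamma$, and set
\[
T=e^{-2\pi is},\qquad \Lambda=K[T^{\pm1}]=K[e^{\pm2\pi is}],\qquad W=E^\vee\otimes_K\Lambda .
\]
The operators $\sigma_0,\sigma_c$ on $E^\vee$ and the bracket are extended $\Lambda$-linearly to $W$. Since $\sigma_0t^s=T^{-1}t^s$ and $\sigma_ct^s=t^s$, the local system $Sol(L^\vee)_K\otimes t^s$ has stalk $W$, and its monodromies along the two loops are $T^{-1}\sigma_0$ and $\sigma_c$.

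\begin{defn}
The \emph{gamma function} of a $1$-cycle $\xi=\sum_j\tau_j\otimes w_j$ of this local system, where the $\tau_j$ are loops in $V$ at $p$ and $w_j\in W$, is
\[
\Gamma_\xi(s)=\sum_j\int_{\tau_j}w_j\,t^s\,\frac{dt}t .
\]
\end{defn}

This is an entire function of $s$. It is $\Lambda$-linear in $\xi$, and by Cauchy's theorem it depends only on the class of $\xi$ in $H_1(V,Sol(L^\vee)_K\otimes t^s)$. The $\Gamma_\xi$ form the \emph{module of gamma functions}. Now $V$ is homotopy equivalent to the figure eight formed by $\sigma_0$ and $\sigma_c$, which has one vertex and two edges. Therefore the homology classes are exactly the expressions
\begin{equation}\label{cycle}
\xi=\sigma_0\otimes u+\sigma_c\otimes v\quad(u,v\in W)\qquad\text{with}\qquad
\partial\xi=(T^{-1}\sigma_0-1)u+(\sigma_c-1)v=0 .
\end{equation}

\section{Frobenius constants}\label{sec:frob}

From now on $0$ is a regular singularity, and $L$ is normalized so that the $q_\nu$ are regular at $0$ and $q_0(0)\ne0$. Expand $L=\sum_{j\ge0}t^jp_j(D)$. The \emph{indicial polynomial} is $I(s)=p_0(s)$, and we put
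\[
\sR=\{\rho\in\C\;:\;I(\rho)=0,\ I(\rho+n)\ne0\text{ for all integers }n\ge1\}.
\]
This set is not empty, as it contains any root of $I$ with maximal real part. The conditions $a_0=1$ and $\sum_{j=0}^np_j(n+s-j)\,a_{n-j}(s)=0$ for $n\geq1$ determine rational functions $a_n(s)$, which are regular at each $\rho\in\sR$. By the theorem of Frobenius, $\sum_na_n(s)t^n$ converges uniformly for $(s,t)$ near $(\rho,0)$; see \cite[Chapter XVI]{I}. The \emph{Frobenius functions} $\phi_{\rho,n}$ are the Taylor coefficients in
\[
\Phi=t^s\sum_{n\ge0}a_n(s)\,t^n=\sum_{n\ge0}\phi_{\rho,n}(t)\,(s-\rho)^n .
\]
By construction,
\begin{equation}\label{Phi}
L\Phi=I(s)\,t^s,\qquad \sigma_0\Phi=T^{-1}\Phi .
\end{equation}
The first equation shows that each $\phi_{\rho,n}$ can be continued along any path in $U$, and we continue it along $\gamma$ to $p$. Thus, for a given $\rho$, we regard $\Phi$ as a formal power series in $s-\rho$ whose coefficients are germs at $p$. In formulas involving $\Phi$, all functions of $s$ are expanded at $\rho$.

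\begin{defn}[{\cite[Definitions 21 and 22]{BV}}]
The point $c$ is a \emph{special reflection point} of $L$ if the image of $\sigma_c-1$ on $Sol_p(L)$ is a line $\C\delta$, and every $\sigma_c$-invariant solution of $L^\vee$ is analytic at $c$. The \emph{Frobenius constants} are then the numbers $\kappa_{\rho,n}\in\C$ such that
\begin{equation}\label{kappa}
(\sigma_c-1)\,\phi_{\rho,n}=\kappa_{\rho,n}\,\delta\qquad(\rho\in\sR,\ n\ge0).
\end{equation}
\end{defn}

It is not obvious that such numbers exist, because $\phi_{\rho,n}$ is not a solution of $L$ when $n$ is large. We include their existence in the theorem.

\begin{thm}[Bloch--Vlasenko]\label{main}
Let $c\neq0,\infty$ be a special reflection point of $L$, and let $\delta\in E$ span the image of $\sigma_c-1$. Let $R\in K[T]$ be a non-zero polynomial of least degree such that $R(\sigma_0)$ kills $(\sigma_c-1)Sol_p(L^\vee)$. Then the Frobenius constants \eqref{kappa} exist, and the $K[e^{\pm2\pi is}]$-module
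\[
\bigl\{\Gamma_\xi(s)\;:\;\xi\in H_1(V,\,Sol(L^\vee)_K\otimes t^s)\bigr\}
\]
has a generator $\Gamma_{\xi_0}$ such that, for all $\rho\in\sR$,
\begin{equation}\label{formula}
\frac{I(s)}{R(e^{-2\pi is})}\,\Gamma_{\xi_0}(s)=\sum_{n=0}^\infty\kappa_{\rho,n}\,(s-\rho)^n .
\end{equation}
\end{thm}

In \cite{BV} all singularities of $L$ are taken to be regular, and an extension to the irregular case is anticipated in \S1 of that paper. We need regularity only at $0$.

\section{Proof of the main theorem}\label{sec:proof}

We begin with the formula announced in the introduction. It makes no assumption on the monodromy at $c$.

\begin{prop}\label{key}
Let $\rho\in\sR$. The coefficients of $(\sigma_c-1)\Phi$ lie in $Sol_p(L)$, and every cycle \eqref{cycle} satisfies
\begin{equation}\label{key-eq}
I(s)\,\Gamma_\xi(s)=\{\sigma_cv,\,(\sigma_c-1)\Phi\}.
\end{equation}
\end{prop}

\begin{proof}
The first claim holds because $L\Phi=I(s)t^s$ is $\sigma_c$-invariant. For $w\in W$, Lemma~\ref{lagrange} gives $D\{w,\Phi\}=I(s)\,w\,t^s$. So the integral of $I(s)\,w\,t^s\,dt/t$ along a loop $\sigma$ is $\{\sigma w,\sigma\Phi\}-\{w,\Phi\}$, evaluated at $p$. Using $\sigma_0\Phi=T^{-1}\Phi$, we get
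\begin{align*}
I(s)\,\Gamma_\xi(s)&=\{\sigma_0u,\,T^{-1}\Phi\}-\{u,\Phi\}+\{\sigma_cv,\,\sigma_c\Phi\}-\{v,\Phi\}\\
&=\{\partial\xi,\,\Phi\}+\{\sigma_cv,\,(\sigma_c-1)\Phi\},
\end{align*}
and $\partial\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lagrange} there is a non-zero $\delta^\vee\in E^\vee$ with
\begin{equation}\label{delta}
(\sigma_c-1)\phi=\{\delta^\vee,\phi\}\,\delta\qquad(\phi\in E).
\end{equation}
Invariance of the pairing gives $\{(\sigma_c-1)\psi,\phi\}=-\{\sigma_c\psi,(\sigma_c-1)\phi\}$, and hence
\begin{equation}\label{dual}
(\sigma_c-1)\psi=-\{\sigma_c\psi,\delta\}\,\delta^\vee\qquad(\psi\in E^\vee).
\end{equation}
Choose $\ve\in E^\vee$ with $\{\sigma_c\ve,\delta\}=1$. We see that $\delta^\vee$ spans $(\sigma_c-1)Sol_p(L^\vee)$, so $R$ generates the ideal of those $P\in\Lambda$ for which $P(\sigma_0)\delta^\vee=0$.

\smallskip
\emph{The constants exist.} Fix $\rho\in\sR$. Let $\psi\in E^\vee$ be orthogonal to $\delta$, and put $v=\sigma_c^{-1}\psi$. By \eqref{dual}, $v$ is $\sigma_c$-invariant, and so it is analytic at $c$. Then $\sigma_c\otimes v$ is a cycle whose gamma function vanishes by Cauchy's theorem, and \eqref{key-eq} gives $\{\psi,(\sigma_c-1)\Phi\}=0$. As this holds for every such $\psi$, the coefficients of $(\sigma_c-1)\Phi$ are multiples of $\delta$. In other words,
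\[
(\sigma_c-1)\Phi=\kappa(s)\,\delta,\qquad\kappa(s)=\sum_{n\ge0}\kappa_{\rho,n}(s-\rho)^n .
\]

\smallskip
\emph{The generator.} For $\xi=\sigma_0\otimes u+\sigma_c\otimes v$, put $P_\xi=\{\sigma_cv,\delta\}\in\Lambda$. By \eqref{dual}, $\xi$ is a cycle exactly when
\begin{equation}\label{division}
(T^{-1}\sigma_0-1)\,u=P_\xi(T)\,\delta^\vee ,
\end{equation}
and in that case \eqref{key-eq} reads
\begin{equation}\label{all}
I(s)\,\Gamma_\xi(s)=P_\xi(T)\,\kappa(s).
\end{equation}
Substitute $\sigma_0$ for $T$ in \eqref{division}; that is, apply the map $W\to E^\vee$ which sends $\sum\psi_nT^n$ to $\sum\sigma_0^n\psi_n$. The left side goes to zero. Hence $P_\xi(\sigma_0)\delta^\vee=0$, and $R$ divides $P_\xi$ for every cycle $\xi$. On the other hand, let $\xi_0$ be given by
\begin{equation}\label{xi0}
u_0=-T\,\frac{R(T)-R(\sigma_0)}{T-\sigma_0}\,\delta^\vee,\qquad v_0=R(T)\,\ve ,
\end{equation}
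where the fraction is a polynomial in $T$ and $\sigma_0$. Then $P_{\xi_0}=R$, and \eqref{division} holds because $R(\sigma_0)\delta^\vee=0$. So $\xi_0$ is a cycle. It does not depend on $\rho$, and \eqref{all} for $\xi_0$ is formula \eqref{formula}.

Finally, for any cycle $\xi$ write $P_\xi=QR$ with $Q\in\Lambda$. By \eqref{all}, the entire functions $\Gamma_\xi$ and $Q(T)\,\Gamma_{\xi_0}$ have the same Taylor series at $\rho$. They are therefore equal, and $\Gamma_{\xi_0}$ is a generator.
\end{proof}

\section{Complements}\label{sec:compl}

We keep the notation of the preceding proof. The argument for the following corollary extends Kerr's observation \cite{K} that a gamma function interpolates the coefficients of the holomorphic period.

\begin{cor}
The function $\Gamma_{\xi_0}$ is not identically zero. Thus the module of gamma functions is free of rank one.
\end{cor}

\begin{proof}
The polynomial $R$ is non-constant and $R(0)\ne0$, so it has a root $\lambda=e^{-2\pi is_0}$. At $T=\lambda$ the element $v_0$ vanishes. The element $u_0$ specializes to a solution $\psi$ obtained by applying to $\delta^\vee$ a non-zero polynomial in $\sigma_0$ of degree $\deg R-1$. The vectors $\sigma_0^j\delta^\vee\in E^\vee$ with $0\le j<\deg R$ are independent over $K$, and hence over $\C$, so $\psi\ne0$. By \eqref{division}, $\psi\,t^{s_0}$ is single-valued on $V_0$. Its Laurent coefficients at $0$ are the numbers $\Gamma_{\xi_0}(s_0-n)/2\pi i$ with $n\in\Z$, and they cannot all vanish.
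\end{proof}

\begin{remark}
The analyticity condition on $L^\vee$ is also necessary for the Frobenius constants to exist. Suppose that $\sigma_c-1$ has image $\C\delta$ and that \eqref{kappa} holds for one $\rho$ and all $n$. If $\psi\in E^\vee$ is $\sigma_c$-invariant, then $\{\sigma_c\psi,\delta\}=0$ by \eqref{dual}. So \eqref{key-eq} gives $\int_{\sigma_c}\psi\,t^{s-1}dt=0$ for all $s$. Taking $s=1,2,\dots$ shows that $\psi$ has no principal part at $c$.
\end{remark}

\begin{remark}\label{mellin}
Suppose that all solutions of $L^\vee$ are $O(|t-c|^{\eta-1})$ in sectors at $c$, for some $\eta>0$. For $\mathrm{Re}(s)\gg0$ we may collapse the two loops onto $\gamma$. Since $(T^{-1}\sigma_0-1)u_0=R(T)\delta^\vee=-(\sigma_c-1)v_0$, this gives
\[
\Gamma_{\xi_0}(s)=R(e^{-2\pi is})\int_0^c\delta^\vee(t)\,t^{s-1}dt
\]
(compare \cite[Proposition 15]{BV}). So when $\delta^\vee$ is normalized by \eqref{delta}, the Frobenius constants are exactly the Taylor coefficients of the continuation of $I(s)\int_0^c\delta^\vee\,t^{s-1}dt$.
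\end{remark}

\begin{ex}[beta function]
Let $L=D-t(D+\alpha)$ with $\mathrm{Re}(\alpha)>0$ and $\alpha\notin\Z$. Take $K=\C$, $\gamma=[0,1]$ and $\delta=(1-t)^{-\alpha}$. Here $I(s)=s$ and $\{\psi,f\}=(1-t)\psi f$, so \eqref{delta} gives $\delta^\vee=(e^{-2\pi i\alpha}-1)(1-t)^{\alpha-1}$. We may take $R(T)=T-1$. By Remark~\ref{mellin},
\[
\sum_{n\ge0}\kappa_{0,n}s^n=(e^{-2\pi i\alpha}-1)\,\frac{\Gamma(s+1)\,\Gamma(\alpha)}{\Gamma(s+\alpha)} .
\]
The constant term is $e^{-2\pi i\alpha}-1$, as it must be since $\phi_{0,0}=\delta$. Up to the scaling of $\delta$, this agrees with the hypergeometric formula of \cite[Proposition 26]{BV}.
\end{ex}

\end{document}
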